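\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Ent}{\mathcal E}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{An elementary proof of a linear upper bound\\ for the mixing time of the Thorp shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Thorp shuffle of $n=2^d$ labelled cards. We give an elementary
proof that its total-variation mixing time satisfies
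\[
 t_{\mix}(\varepsilon)=O_\varepsilon(d).
\]
This contains Jiang's bound $C_*d^{5/3}+O_\varepsilon(d^{4/3}\log(d+2))$.
The order $d$ is due to OpenAI. What is new here is the proof, which uses no
representation theory. It has three ingredients. First, a symmetry of the
shuffle shows that the deck mixes in $O(d)$ steps if $n/256$ of the cards are
hidden. Second, the chain rule for entropy shows that shuffling a randomly
placed packet of $q\approx n^{1/3}$ cards can be traded for hiding about
$q/54$ cards. Third, a weighted sum of entropies accumulates these trades
until no card is hidden. Beyond basic facts about entropy and finite Markov
chains, we quote only the inequalities of Pinsker and Hoeffding.
\end{abstract}

\tableofcontents

\section{Introduction and earlier work}

In the shuffle proposed by Thorp \cite{Thorp}, the deck is cut exactly in
half, cards at equal depth in the two halves are paired, and each pair is
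dropped in an order chosen by its own fair coin. With $n=2^d$ cards, a single
card is uniform after $d$ shuffles. The whole deck needs at least $2d-O(1)$
shuffles, because each shuffle consumes only $n/2$ random bits.

Morris \cite{Morris08} proved the first upper bound polynomial in $d$, and
Montenegro and Tetali \cite{MT} lowered its exponent. Morris's entropy method
then gave $O(d^4)$ and $O(d^3)$ \cite{Morris09,Morris13}. Faster mixing for
part of the deck was shown in \cite{MRS,CV}. In 2026, Jiang \cite{Jiang}
obtained a full-deck bound of order $d^{5/3}$, and a series of OpenAI
preprints obtained the optimal order $d$ \cite{OAI1,OAI2,OAI3,OAI4}.
Table~\ref{tab:history} lists the full-deck results.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Work & bound for large $d$ & method for the full deck\\
\midrule
Morris \cite{Morris08} & $O(d^{44})$ & evolving sets\\
Montenegro--Tetali \cite{MT} & $O(d^{29})$ & spectral profile\\
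Morris \cite{Morris09,Morris13} & $O(d^4)$, $O(d^3)$ & entropy\\
Jiang \cite{Jiang} & $(C_*+o(1))d^{5/3}$ & entropy and representations of $S_n$\\
OpenAI \cite{OAI1}; \cite{OAI2,OAI3} & $1600d$; $512d$ & representations of $S_n$\\
This paper & $10001d$ & entropy\\
\bottomrule
\end{tabular}
\caption{Upper bounds for the Thorp shuffle on $2^d$ cards.}
\label{tab:history}
\end{table}

The proofs in \cite{Jiang,OAI1,OAI4} first control a set of marked cards and
then reach the full deck by Fourier analysis on $S_n$. In the shorter route
of \cite{OAI1,OAI3}, this second stage truncates the law, restricts each
irreducible representation to a product of eight subgroups, bounds sums of
inverse dimensions using tableaux and the hook formula, and treats the sign
representation separately. We keep the two stages, but replace the entire
second one by an entropy inequality and a summation
(Sections~\ref{sec:gain} and~\ref{sec:clock}). We know of no earlier proof of
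a subquadratic bound that avoids representation theory.

The first-stage estimate, Proposition~\ref{prop:marked}, is essentially that
of \cite{OAI1,OAI4}. It tracks the squared error of one card given the paths
of others, following the method of Hoang, Morris and Rogaway \cite{HMR}. We
prove it from a symmetry that gives a one-step recurrence, in place of the
martingale expansion and $d$-term recurrence of \cite{OAI1}. Related
symmetries are used in \cite{OAI2,OAI4}. In the second stage, the comparison
of a card with a random partner comes from Morris \cite{Morris09,Morris13}
and also appears in \cite{Jiang}. The idea of trading noise for hidden
coordinates is suggested by Samorodnitsky's inequality on the Boolean cube
\cite{Sam}.

\subsection{Main theorem}

Write $t_{\mix}(\varepsilon)$ for the least number of ordinary Thorp shuffles
after which the deck, from any initial order, is within total-variation
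distance $\varepsilon$ of uniform.

\begin{theorem}[Main theorem]\label{thm:main}
Fix $0<\varepsilon<1$. For $n=2^d$ cards,
$t_{\mix}(\varepsilon)\le10001d$ once $d$ is large enough, and
$t_{\mix}(\varepsilon)=O_\varepsilon(d)$ for all $d\ge1$. In particular,
\[
 t_{\mix}(\varepsilon)\le C_*d^{5/3}
 +O_\varepsilon\bigl(d^{4/3}\log(d+2)\bigr),
\]
where $C_*=5.1536951454\ldots$ is the constant of \cite{Jiang}.
\end{theorem}

\subsection{From the deck to the cube}

We use the standard binary description. Put $Q_b=\mathbb F_2^b$, identify the
positions with $V=Q_d$, and name each card by its initial position.
Permutations map cards to positions and are composed from right to left.

A \emph{layer in direction $i$} swaps the ends of each edge $\{x,x+e_i\}$
according to an independent fair coin. One Thorp shuffle is a layer in
direction $1$ followed by the rotation
$R(x_1,\ldots,x_d)=(x_2,\ldots,x_d,x_1)$. Moving all rotations to the left,
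we see that $t$ shuffles produce $R^tX_t$, where
\[
 X_t=G_t\cdots G_1
\]
and the $G_s$ are independent layers in directions $1,2,\ldots,d,1,2,\ldots$.
Neither $R^t$ nor the initial order affects the distance from uniform, so we
study $X_t$. A \emph{sweep of $Q_b$} is a product $L=G_b\cdots G_1$ of
independent layers on $Q_b$ in directions $1,\ldots,b$.

\section{Notation and entropy facts}

Logarithms are natural, $H$ is Shannon entropy, and $I$ is mutual
information. For a random permutation $\sigma$ of $V$ and a set
$A\subseteq V$ of \emph{hidden} cards, define the \emph{deficit}
\[
 \Ent_A(\sigma)=\log\frac{n!}{|A|!}-H(\sigma|_{V\setminus A}).
\]
This is the relative entropy of $\sigma|_{V\setminus A}$ with respect to a
uniform injection. Thus $0\le\Ent_A\le\log n!$ and $\Ent_V=0$, and our goal is
to control the case $A=\varnothing$. For $x\in S\subseteq V$, the chain rule
gives
\begin{equation}\label{eq:chain}
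 \Ent_{S\setminus\{x\}}(\sigma)-\Ent_S(\sigma)
 =\log|S|-H\bigl(\sigma(x)\bigm|\sigma|_{V\setminus S}\bigr)\ge0,
\end{equation}
and the difference is zero when $|S|=1$. If a random permutation $\pi$ is
independent of $\sigma$ and fixes $A$ pointwise, then conditioning on $\pi$
shows that
\begin{equation}\label{eq:monotone}
 \Ent_A(\sigma\pi)\le\Ent_A(\sigma).
\end{equation}

For an injection $\iota:Q_b\to V$ and a permutation $L$ of $Q_b$, let
$L^\iota$ be the permutation of $V$ that equals $\iota L\iota^{-1}$ on the
image of $\iota$ and the identity elsewhere. When $A$ or $\iota$ is random, a
deficit is always computed with their values held fixed, and is averaged
afterwards.

\subsection{Two standard inequalities}

\emph{Pinsker's inequality} \cite{CT}: two laws with relative entropy $D$ are
at total-variation distance at most $\sqrt{D/2}$.

\emph{Hoeffding's inequality} \cite{Hoeffding}: a sum of at most $\ell$
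independent fair signs exceeds $u>0$ in absolute value with probability at
most $2e^{-u^2/(2\ell)}$.

\section{Overview of the proof}

\paragraph{1. Most of the deck mixes.}
After $O(d)$ layers, the deficit is negligible whenever $n/256$ cards are
hidden. As a function $F(j)$ of the number $j$ of hidden cards, the average
deficit therefore almost vanishes for $j\ge n/256$.

\paragraph{2. A small sweep replaces hidden cards.}
Apply a sweep to $q\approx n^{1/3}$ randomly chosen visible cards. This lowers
$F(j)$ by at least $q/54$ times the downward slope of $F$ at $j+q$.
Informally, the graph of $F$ moves left by $q/54$.

\paragraph{3. Many small sweeps finish the job.}
Half of the deck holds $n/(2q)$ disjoint small sweeps, and together they move
the graph by about $n/108$. This exceeds $n/256$, so $F(0)$ becomes small. In
the actual shuffle, the first $\log_2q$ layers supply the small sweeps, and a
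second use of step 1 supplies their random placement.

\section{Three estimates used in the proof}\label{sec:inputs}

The following statements are proved in the two appendices. The first is the
only one that concerns a long run of the shuffle.

\begin{proposition}[Mixing with hidden cards]\label{prop:marked}
Let $X$ be the product of $t\ge d$ consecutive layers. If $|A|\ge m$, then
\[
 \Ent_A(X)\le n^2\bigl(e^{-m(t-d)/(4n)}+2e^{-m/8}\bigr).
\]
\end{proposition}

The second reduces information about a sweep to information about single
cards. It is a variant of Shearer's inequality \cite{CGFS}.

\begin{lemma}[Two cards per coin]\label{lem:shearer}
Let $L$ be a sweep of $Q_b$. Each $L^{-1}(y)$ is uniform on $Q_b$, and every
finite random variable $W$ on the same probability space satisfies
\[
 I(W;L)\ge\frac12\sum_{y\in Q_b}I\bigl(W;L^{-1}(y)\bigr).
\]
\end{lemma}

The third says that a biased sample can be partly recognized among uniform
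ones. Sharp inequalities of this type are studied by Bristiel and Caputo
\cite{BC}; a rough constant suffices here.

\begin{lemma}[One biased entry]\label{lem:sample}
Let $2\le q\le\ell\le n$. Let $Z$ be a random element of an $\ell$-element
set, and let $J$ be an independent uniform index among $q$ indices. Form a
list $Y$ of $q$ distinct elements by setting $Y_J=Z$ and drawing the other
entries uniformly without replacement from the remaining elements. Then
\[
 I(Y;J)\ge\frac{\log q}{9\log n}\bigl(\log\ell-H(Z)\bigr).
\]
\end{lemma}

\section{The entropy gained by one small sweep}\label{sec:gain}

We compare two ways of lowering a deficit: sweeping some visible cards, and
hiding one more card. The permutation $\sigma$ may have any law.

\begin{proposition}[Sweeping versus hiding]\label{prop:gain}
Let $S\subseteq V$ with $|S|\ge q=2^b\ge2$, and let $L$ be a sweep of $Q_b$
independent of $\sigma$. For an injection $\iota:Q_b\to S$ put
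$A=S\setminus\iota(Q_b)$. Averaging over uniform $\iota$ and uniform $x\in S$,
\[
 \E_\iota\bigl[\Ent_A(\sigma)-\Ent_A(\sigma L^\iota)\bigr]
 \ge\frac{qb}{18d}\,
 \E_x\bigl[\Ent_{S\setminus\{x\}}(\sigma)-\Ent_S(\sigma)\bigr].
\]
\end{proposition}

\begin{proof}
The permutations $\sigma$ and $\sigma L^\iota$ agree outside $S$. By the chain
rule, it suffices to prove the inequality conditionally on
$\sigma|_{V\setminus S}$ and then average. So assume that this restriction,
and hence the set $\sigma(S)$, is deterministic.

Take $\iota$ independent of $(\sigma,L)$, and put $Y=\sigma\iota L$, a list
indexed by $Q_b$. The left side of the claim equals
\[
 H(Y\mid\iota)-H(Y\mid\iota,L)=I(Y,\iota;L).
\]
Let $J_y=L^{-1}(y)$. Apply Lemma~\ref{lem:shearer}, and in the term indexed by
$y$ discard all of $\iota$ except $\iota(y)$, which is independent of $J_y$:
\[
 I(Y,\iota;L)\ge\frac12\sum_yI(Y,\iota;J_y)
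 \ge\frac12\sum_yI\bigl(Y;J_y\bigm|\iota(y)\bigr).
\]
Condition on $\iota(y)=x$. The index $J_y$ is uniform and independent of
$\sigma$, and the entry of $Y$ at this index is $\sigma(x)$. The rest of
$\iota$ is a uniform injection into $S\setminus\{x\}$. Hence, given $\sigma$
and $L$, the other entries of $Y$ are drawn uniformly without replacement from
$\sigma(S)\setminus\{\sigma(x)\}$. Lemma~\ref{lem:sample} gives
\[
 I\bigl(Y;J_y\bigm|\iota(y)=x\bigr)
 \ge\frac b{9d}\bigl(\log|S|-H(\sigma(x))\bigr).
\]
Average over $x$, sum over the $q$ values of $y$, and use \eqref{eq:chain}.
\end{proof}

\section{A weighted entropy clock}\label{sec:clock}

We now add up the gains from many small sweeps. From here on $d$ is large, and
\[
 b=\lceil d/3\rceil,\qquad q=2^b,\qquad N=\frac n{2q},\qquad m=\frac n{256}.
\]
Let $L_1,\ldots,L_N$ be sweeps of $Q_b$, independent of each other and of
$\sigma$. Choose $\iota_1,\ldots,\iota_N:Q_b\to V$ uniformly among all
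families of injections with disjoint images, and put
\[
 \sigma_i=\sigma L_1^{\iota_1}\cdots L_i^{\iota_i}\qquad(0\le i\le N).
\]

\begin{proposition}[Uncovering the hidden cards]\label{prop:clock}
If $d$ is sufficiently large and $\Ent_A(\sigma)\le n^{-5}$ whenever $|A|=m$,
then
\[
 \E\,\Ent_\varnothing(\sigma_N)\le\frac{1+\log n}n.
\]
\end{proposition}

\begin{proof}
For $0\le j\le m$ let $F_i(j)=\E\,\Ent_A(\sigma_i)$, where $A$ is a uniform
$j$-set disjoint from all $N$ images. Given $\iota_1,\ldots,\iota_i$, the set
$A$ is uniform among the $j$-sets avoiding the first $i$ images. Put
$\delta_i(\ell)=F_i(\ell-1)-F_i(\ell)$. By \eqref{eq:chain},
$\delta_i(\ell)\ge0$ and $\delta_i(1)=0$. By \eqref{eq:monotone}, $F_i(j)$ is
nonincreasing in $i$, and so $F_i(m)\le n^{-5}$.

For $i<N$ we have the two inequalities
\begin{align}
 F_i(\ell-q)-F_{i+1}(\ell-q)&\ge\frac q{54}\,\delta_i(\ell)
 &&(q\le\ell\le m),\label{eq:large}\\
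 F_i(\ell-2)-F_{i+1}(\ell-2)&\ge\frac1{9d}\,\delta_i(\ell)
 &&(2\le\ell\le m).\label{eq:small}
\end{align}
For \eqref{eq:large}, take $|A|=\ell-q$ and $S=A\cup\iota_{i+1}(Q_b)$. Given
$\iota_1,\ldots,\iota_i$, the set $S$ is a uniform $\ell$-set avoiding their
images. Given also $S$, the injection $\iota_{i+1}$ is uniform into $S$. Apply
Proposition~\ref{prop:gain} to $\sigma_i$ and average. For \eqref{eq:small},
let $\tau$ be an independent fair swap of one edge $f$ of $Q_b$ in direction
$b$. Then $\tau L_{i+1}$ has the law of $L_{i+1}$, so \eqref{eq:monotone}
gives $\Ent_A(\sigma_{i+1})\le\Ent_A(\sigma_i\tau^{\iota_{i+1}})$. Since
$\tau$ is a sweep of the one-dimensional cube $f$, the same argument applies
with $S=A\cup\iota_{i+1}(f)$.

Define $\lambda$ by $e^{\lambda m}=n^3$, and set
\[
 \Psi_i=\sum_{j=0}^{m-1}e^{\lambda j}\bigl(F_i(j)-n^{-5}\bigr).
\]
We have $F_i(j)-n^{-5}\le\sum_{\ell=j+1}^m\delta_i(\ell)$ and
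$\sum_{j<\ell}e^{\lambda j}\le\min\{\ell,1/\lambda\}\,e^{\lambda\ell}$.
Using \eqref{eq:small} for $\ell<q$ and \eqref{eq:large} for $\ell\ge q$,
\[
 \Psi_i\le q\sum_{\ell=2}^{q-1}e^{\lambda\ell}\delta_i(\ell)
 +\frac1\lambda\sum_{\ell=q}^me^{\lambda\ell}\delta_i(\ell)
 \le e^{\lambda q}\Bigl(9dq+\frac{54}{\lambda q}\Bigr)(\Psi_i-\Psi_{i+1}).
\]
Since $\lambda=O(d/n)$ and $q\le2n^{1/3}$, we have $d\lambda q^2\to0$. The
factor multiplying $\Psi_i-\Psi_{i+1}\ge0$ is therefore at most
$64/(\lambda q)$ for large $d$. Thus
\[
 \Psi_{i+1}\le(1-\lambda q/64)\,\Psi_i.
\]
Now $(1-\lambda q/64)^N\le e^{-\lambda n/128}=n^{-6}$ and
$\Psi_0\le mn^3\log n!\le n^5\log n$, so $\Psi_N\le(\log n)/n$. On the other
hand, $\Psi_N\ge F_N(0)-mn^3n^{-5}\ge F_N(0)-1/n$.
\end{proof}

\section{One short block and two long blocks}

It remains to find the randomly placed sweeps inside the actual shuffle.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
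Let $T=5000d$. Write $X_{b+2T}=\sigma\pi X_b$, where $\pi$ consists of the $T$
layers following $X_b$, and $\sigma$ of the last $T$ layers. The three factors
are independent. Since $4999/1024>7\log2$, Proposition~\ref{prop:marked}
gives, for large $d$,
\begin{equation}\label{eq:long}
 \Ent_A(\sigma)\le n^{-5}\quad\text{and}\quad\Ent_A(\pi)\le n^{-5}
 \qquad(|A|\ge m).
\end{equation}

The block $X_b$ performs independent sweeps on the $2N$ subcubes
$Q_b\times\{v\}$. Let $\omega_1,\ldots,\omega_N$ be the embeddings
$u\mapsto(u,v)$ of $N$ of them. Then
$X_b=L_1^{\omega_1}\cdots L_N^{\omega_N}\rho$, where $\rho$ collects the other
$N$ sweeps. Moving $\pi$ to the right gives
\[
 X_{b+2T}=\bigl(\sigma L_1^{\pi\omega_1}\cdots L_N^{\pi\omega_N}\bigr)\,\pi\rho.
\]
For a fixed family $\iota=(\iota_1,\ldots,\iota_N)$, let
$\Theta(\iota)\in[0,1]$ be the total-variation distance of $\sigma_N$ from
uniform. Conditioning on $(\pi,\rho)$ shows that the distance of $X_{b+2T}$
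from uniform is at most $\E\,\Theta(\pi\omega_1,\ldots,\pi\omega_N)$.

The family $(\pi\omega_i)$ is the restriction of $\pi$ to half of the cards.
By \eqref{eq:long} and Pinsker's inequality, its law is within $n^{-5/2}$ of
that of a uniform family $\iota$. Pinsker's and Jensen's inequalities and
Proposition~\ref{prop:clock} now give
\[
 \E\,\Theta(\pi\omega_1,\ldots,\pi\omega_N)
 \le n^{-5/2}+\E\,\Theta(\iota)
 \le n^{-5/2}+\sqrt{\frac{1+\log n}{2n}}\longrightarrow0.
\]
Hence $t_{\mix}(\varepsilon)\le b+2T\le10001d$ for large $d$.

For each of the finitely many remaining $d$, the mixing time is finite. Indeed,
a sweep of $V$ gives positive probability to the identity and to each edge
transposition, so repeated sweeps form an irreducible aperiodic walk on $S_n$.
Thus $t_{\mix}(\varepsilon)=O_\varepsilon(d)$, and the last assertion follows.
\end{proof}

\section{Limitations and the remaining gap}

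Both \eqref{eq:large} and \eqref{eq:small} are needed in this argument. The
first does not see the last $q$ hidden cards, where an obstruction such as
parity would lie. The second sees them but loses a factor $d$. On its own it
would require $m=O(n/d)$, and Proposition~\ref{prop:marked} would then need
order $d^2$ layers.

We have not optimized the constant, which is larger than those of
\cite{OAI1,OAI2}. The argument yields neither Fourier estimates nor a cutoff,
and it treats only decks whose size is a power of two.

\appendix

\section{Marked cards and a shear symmetry}

Given the paths of the marked cards, the law of one further card is repeatedly
averaged across edges. A symmetry lets us treat the two ends of an edge as an
arbitrary pair of points in opposite halves of the cube.

\begin{proof}[Proof of Proposition~\ref{prop:marked}]
After renaming coordinates, $X=X_t$. Fix a set $S$ of $\ell>m$ cards and a
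card $c\in S$. Mark the cards outside $S$, let $\mathcal F_t$ be generated by
their paths up to time $t$, and call the positions in $B_t=X_t(S)$
\emph{free}. Put
\[
 w_t(x)=\Prb\bigl(X_t(c)=x\bigm|\mathcal F_t\bigr)-\frac1\ell\quad(x\in B_t),
 \qquad \norm{w_t}^2=\sum_{x\in B_t}w_t(x)^2,\qquad a_t=\E\norm{w_t}^2.
\]
Then $w_t$ has sum zero and $\norm{w_t}^2\le1$. The next step of the marked
cards reveals exactly the coins of the edges they occupy. All coins of that
layer are independent of each other and of the past. So $(B_{t+1},w_{t+1})$
arises from $(B_t,w_t)$ by averaging $w_t$ over each edge of the layer with two
free ends, and then moving all positions by $G_{t+1}$. Averaging over
$\{x,y\}$ lowers $\norm{w_t}^2$ by $(w_t(x)-w_t(y))^2/2$.

\emph{Symmetry.} Let $t\ge d$, let $i$ be the direction of $G_{t+1}$, and let
$V^0,V^1$ be the halves $x_i=0$ and $x_i=1$. For $j\ne i$ consider the shear
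$\phi_j(x)=x+x_ie_j$. One of the last $d-1$ layers, say $G_s$, has direction
$j$. As $\phi_j$ is a product of swaps in that direction, $\phi_jG_s$ has the
law of $G_s$. Hence the law of $(B_s,w_s)$ is invariant under $\phi_j$. The
layers $G_{s+1},\ldots,G_t$ have directions other than $i$, and $\phi_j$
permutes the edges in each such direction, so the invariance persists until
time $t$.

The shears fix $V^0$ pointwise and generate a group transitive on $V^1$.
Therefore, for each $x\in V^0$, the expectation of
$\ind_{\{x,y\in B_t\}}(w_t(x)-w_t(y))^2$ is the same for all $n/2$ points
$y\in V^1$. With $B^k=B_t\cap V^k$, this gives
\begin{equation}\label{eq:drop}
 a_t-a_{t+1}
 =\frac1n\,\E\sum_{x\in B^0,\,y\in B^1}\bigl(w_t(x)-w_t(y)\bigr)^2
 \ge\frac1n\,\E\bigl[\min\{|B^0|,|B^1|\}\,\norm{w_t}^2\bigr].
\end{equation}
For the inequality, expand the square. The cross term is nonnegative because
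the sums of $w_t$ over $B^0$ and $B^1$ are opposite.

\emph{Balance.} The difference $|B^0|-|B^1|$ was set by $G_{t+1-d}$, the last
layer in direction $i$. Given the earlier layers, it is a sum of at most
$\ell$ independent fair signs, one for each edge with exactly one free end. By
Hoeffding's inequality, the minimum in \eqref{eq:drop} is at least $\ell/4$
except with probability at most $\eta=2e^{-\ell/8}$. Since $\norm{w_t}^2\le1$,
we get $a_t-a_{t+1}\ge\frac\ell{4n}(a_t-\eta)$. Starting from $a_d\le1$,
\[
 a_t\le\Bigl(1-\frac\ell{4n}\Bigr)^{t-d}+\eta
 \le e^{-m(t-d)/(4n)}+2e^{-m/8}.
\]

\emph{Summation.} By \eqref{eq:chain}, further conditioning, and
$\log u\le u-1$,
\[
 \Ent_{S\setminus\{c\}}(X_t)-\Ent_S(X_t)
 \le\log\ell-H\bigl(X_t(c)\bigm|\mathcal F_t\bigr)\le\ell a_t.
\]
Add these bounds while shrinking $S$ from $V$ to $A$, one card at a time.
\end{proof}

\section{Two elementary entropy inequalities}

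The first proof counts how often each coin is used. The second compares two
functions of one variable.

\begin{proof}[Proof of Lemma~\ref{lem:shearer}]
Write $L=G_b\cdots G_1$ and $q=2^b$. Let $\xi_{y,s}\in\mathbb F_2$ be the coin
met in layer $s$ by the card that ends at $y$, so that
$L^{-1}(y)=y+(\xi_{y,1},\ldots,\xi_{y,b})$. Thus $L$ determines every path and
every coin, and $H(L)=\frac q2\log q$.

Write $G_{>s}=(G_{s+1},\ldots,G_b)$. These layers determine $\xi_{y,r}$ for
$r>s$. Given them, the variables $\xi_{y,s}$, $y\in Q_b$, list each coin of
$G_s$ exactly twice. The chain rule and subadditivity give
\[
 \sum_yH\bigl(L^{-1}(y)\bigm|W\bigr)
 \ge\sum_s\sum_yH(\xi_{y,s}\mid G_{>s},W)
 \ge2\sum_sH(G_s\mid G_{>s},W)=2H(L\mid W).
\]
For constant $W$ the right side is $q\log q$, which forces every $L^{-1}(y)$
to be uniform. For general $W$, subtract both sides from $q\log q$.
\end{proof}

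\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $g(z)=\ell\,\Prb(Z=z)\in[0,n]$ and $\bar g=q^{-1}\sum_kg(Y_k)$. Bayes'
rule gives $\Prb(J=k\mid Y)=g(Y_k)/(q\bar g)$, so
$I(Y;J)=\E\log(g(Z)/\bar g)$. Also
\[
 \E[\bar g\mid Z]=\theta g(Z)+1-\theta,
 \qquad\theta=\frac{\ell-q}{q(\ell-1)}\in[0,1/q].
\]
Define
\[
 \psi(u)=u\log\frac u{\theta u+1-\theta}-(1-\theta)(u-1),
 \qquad h(u)=u\log u-u+1.
\]
By Jensen's inequality and $\sum_z(g(z)-1)=0$,
\[
 I(Y;J)\ge\frac1\ell\sum_z\psi(g(z)),
 \qquad\log\ell-H(Z)=\frac1\ell\sum_zh(g(z)).
\]
It remains to show $\psi\ge\kappa h$ on $[0,n]$, where
$\kappa=\log q/(9\log n)\le1/9$. Both functions vanish at $1$ together with
their first derivatives, and
\[
 \psi''(u)=\frac1u\Bigl(1+\frac{\theta u}{1-\theta}\Bigr)^{-2},
 \qquad h''(u)=\frac1u.
\]
For $u\le q$ the bracket is at most $1+q/(q-1)\le3$. Hence $\psi\ge h/9$ on
$[0,q]$, and $\psi'(q)\ge\frac19\log q$. For $q\le u\le n$, convexity gives
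$\psi'(u)\ge\frac19\log q\ge\kappa h'(u)$, and integration from $q$ finishes
the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A.~Bristiel and P.~Caputo, Entropy inequalities for random walks
and permutations, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).

\bibitem{CGFS} F.~Chung, R.~Graham, P.~Frankl and J.~Shearer, Some
intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory
Ser. A} 43 (1986), 23--37.

\bibitem{CT} T.~Cover and J.~Thomas, \emph{Elements of Information Theory},
2nd ed., Wiley, 2006.

\bibitem{CV} A.~Czumaj and B.~V\"ocking, Thorp shuffling, butterflies, and
non-Markovian couplings, \emph{ICALP} 2014.

\bibitem{HMR} V.~T.~Hoang, B.~Morris and P.~Rogaway, An enciphering scheme
based on a card shuffle, \emph{CRYPTO} 2012; arXiv:1208.1176.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded
random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

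\bibitem{Jiang} Y.~Jiang, A subquadratic upper bound for the mixing time of
the Thorp shuffle, arXiv:2610.18884, 2026.

\bibitem{MT} R.~Montenegro and P.~Tetali, Mathematical aspects of mixing times
in Markov chains, \emph{Found. Trends Theor. Comput. Sci.} 1 (2006), 237--354.

\bibitem{Morris08} B.~Morris, The mixing time of the Thorp shuffle,
\emph{SIAM J. Comput.} 38 (2008), 484--504.

\bibitem{Morris09} B.~Morris, Improved mixing time bounds for the Thorp
shuffle and $L$-reversal chain, \emph{Ann. Probab.} 37 (2009), 453--477.

\bibitem{Morris13} B.~Morris, Improved mixing time bounds for the Thorp
shuffle, \emph{Combin. Probab. Comput.} 22 (2013), 118--132.

\bibitem{MRS} B.~Morris, P.~Rogaway and T.~Stegers, How to encipher messages
on a small domain, \emph{CRYPTO} 2009.

\bibitem{OAI1} OpenAI, Optimal-order mixing of the Thorp shuffle, preprint,
September 26, 2026, \url{https://github.com/openai/math}.

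\bibitem{OAI2} OpenAI, Random coordinate frames and partial permutation laws,
preprint, September 26, 2026, same repository.

\bibitem{OAI3} OpenAI, From partial permutation information to Fourier bounds,
preprint, September 26, 2026, same repository.

\bibitem{OAI4} OpenAI, Conditional information under deterministic coordinate
sweeps, preprint, September 26, 2026, same repository.

\bibitem{Sam} A.~Samorodnitsky, On the entropy of a noisy function,
\emph{IEEE Trans. Inform. Theory} 62 (2016), 5446--5464.

\bibitem{Thorp} E.~Thorp, Nonrandom shuffling with applications to the game of
Faro, \emph{J. Amer. Statist. Assoc.} 68 (1973), 842--847.

\end{thebibliography}

\end{document}
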